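\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\BOm}{\overline\Om}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\pdl}{\pd_{\mathrm{L}}\Om}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
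\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of vortex entanglement]{A short proof of vortex entanglement\\ in the Ginzburg--Landau equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enciso and Peralta-Salas showed that any braid in a cylinder is realized, after an arbitrarily small deformation, by structurally stable vortex lines of a solution to the Ginzburg--Landau equations. We give a short proof of this theorem, based on two scalar boundary value problems and the inverse function theorem.
\end{abstract}

\maketitle

\section{Introduction}

Since 1950, the Ginzburg--Landau model has been the standard macroscopic description of a superconductor close to its transition temperature~\cite{survey,Tink}. The state of a sample $\Om\subset\RR^3$ is given by a magnetic potential $A:\Om\to\RR^3$ and an order parameter $\Psi:\Om\to\CC$, subject to the {\em Ginzburg--Landau equations}
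\begin{equation}\label{E.GL}
\nabla_A^2\Psi=(|\Psi|^2-1)\Psi\,,\qquad \curl\curl A=J(A,\Psi)\,.
\end{equation}
Here $\ka>0$ is a constant of the material, $\nabla_A:=\ka^{-1}\nabla-iA$, and
\[
J(A,\Psi):=\Imag(\bar\Psi\,\nabla_A\Psi)=-\frac{i}{2\ka}(\bar\Psi\nabla\Psi-\Psi\nabla\bar\Psi)-|\Psi|^2A
\]
is the supercurrent. On the boundary, whose outer normal is~$N$, one imposes
\begin{equation}\label{E.BC}
N\cdot(\nabla\Psi-i\Psi A)=0\,.
\end{equation}

The curves along which $\Psi$ vanishes are called {\em vortex lines}. Nelson~\cite{Nelson} suggested in 1988 that in a high-temperature superconductor these lines can wind around one another, and this possibility has been much debated~\cite{NelsonN,RH04}. Enciso and Peralta-Salas~\cite{EP24} proved that the Ginzburg--Landau equations allow for entanglement of any complexity. Our purpose is to give a simpler proof of their result.

As in~\cite{EP24}, the sample is the cylinder
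\[
\Om:=D_\rho\times(-\ell,\ell)\,,
\]
where $D_\rho$ is the open disk of radius~$\rho$ about the origin. Its boundary consists of the two caps $D_\rho\times\{\pm\ell\}$ and the closure of the lateral part $\pdl:=\pd D_\rho\times(-\ell,\ell)$.

\begin{definition}
A {\em braid}\/ is a finite union of disjoint, smoothly embedded compact arcs in~$\BOm$, called strands. Each strand joins the two caps and meets $\pd\Om$ only at its endpoints, transversally. The strands may be knotted and linked.
\end{definition}

The theorem asserts that every braid appears, slightly deformed, among the vortex lines of some solution, and that it survives small perturbations of the order parameter.

\begin{theorem}[Enciso and Peralta-Salas~\cite{EP24}]\label{T:main}
Given a braid~$L$, an integer $r\geq1$ and $\ep>0$, there are a solution $(A,\Psi)$ to~\eqref{E.GL}, smooth on~$\BOm$, and a smooth diffeomorphism $\Phi$ of~$\BOm$ with the following properties:
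\begin{enumerate}
\item The boundary condition~\eqref{E.BC} holds on~$\pdl$.
\item $\|\Phi-\id\|_{C^r(\Om)}<\ep$, and $\Phi(L)$ is a union of isolated vortex lines of~$\Psi$.
\item For every neighborhood $V$ of $\Phi(L)$ in~$\BOm$ and every $\ep'>0$ there is $\de>0$ such that, if $\|\Psi_1-\Psi\|_{C^r(V)}<\de$, then $\Phi_1\circ\Phi(L)$ is a union of isolated vortex lines of~$\Psi_1$ for some diffeomorphism $\Phi_1$ of~$\BOm$ with $\|\Phi_1-\id\|_{C^r(\Om)}<\ep'$.
\end{enumerate}
\end{theorem}

Let us comment on the statement. First, we have spelled out two conventions that are implicit in~\cite{EP24} and without which (iii) would fail. The strands are transverse to the caps, since a tangency is destroyed by adding a suitable small constant to~$\Psi$. The set $V$ surrounds the vortex lines $\Phi(L)$, endpoints included, since $\Psi_1$ is arbitrary outside~$V$; any neighborhood of~$L$ chosen in advance has this property once $\ep$ is small. Second, our solutions satisfy
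\begin{equation}\label{E.extra}
\Div A=0\quad\text{in }\Om\,,\qquad N\cdot A=0\quad\text{and}\quad N\cdot\nabla\Psi=0\quad\text{on }\pdl\,,
\end{equation}
so both~\eqref{E.BC} and the covariant condition $N\cdot\nabla_A\Psi=0$ hold on~$\pdl$. Third, as in~\cite{EP24}, the solutions have small amplitude and nothing is imposed on the caps.

We keep the plan of~\cite{EP24}, which builds on~\cite{EP13,jems18}: find a solution of the Helmholtz equation with stable zeros close to~$L$, and perturb a small multiple of it, working in a smooth domain that contains the cylinder. The simplification comes from three changes.

The first is to add to the Helmholtz operator an absorbing potential supported outside the cylinder, a familiar device in scattering theory. The Neumann problem then has a solution operator~$R$ for every~$\ka$. No domain has to be adjusted to avoid eigenvalues (which cannot be done by changing the height of a cylinder if $\ka^2$ is a Neumann eigenvalue of~$D_\rho$). Moreover, the duality argument of Lax and Malgrange~\cite{Lax,Mal} applies directly to~$R$, with no need for Green's functions, Riemann sums or the sweeping of poles.

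The second is to use the same operator~$R$ to construct the local solution near the braid, by correcting a function that solves the equation to high order on~$L$. This idea is well known for the $\bar\pd$ operator, see H\"ormander and Wermer~\cite{HW}. It replaces both the analytic approximation of the braid and the Cauchy--Kovalevskaya theorem.

The third is to write $A$ as the curl of a field that vanishes on the boundary, obtained from the current through the homotopy formula of the Poincar\'e lemma. (For other inverses of $\curl\curl$ based on radial integration, see~\cite{DP}.) Then $A$ is automatically divergence-free and tangent to the boundary, so~\eqref{E.BC} becomes linear. The Hodge boundary problem and the iteration with nonlinear boundary data in~\cite{EP24} give way to one application of the inverse function theorem.

Section~\ref{S.proof} contains the proof of Theorem~\ref{T:main}, except for the construction of the linear solution (Proposition~\ref{P.psi}), which is carried out in Section~\ref{S.psi}.

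\section{Proof of the theorem}\label{S.proof}

We fix $L$, $r$ and $\ep$. Step~1 deals with the stability of zeros. In Steps~2 and~3 we invert the linear parts of the two equations in~\eqref{E.GL}. The nonlinear system is solved in Step~4, and Step~5 concludes the argument.

We use the following textbook facts, where $M\subset\RR^3$ is a smooth bounded domain, $H^k:=H^k(M)$, and $H^k_N$ consists of the functions in~$H^k$ with zero normal derivative on~$\pd M$.
\begin{itemize}
\item[(a)] For $k\geq0$, the maps $\De:H^{k+2}\cap H^1_0\to H^k$ and $\De-1:H^{k+2}_N\to H^k$ are isomorphisms~\cite[Sections 5.1 and 5.7]{Taylor}.
\item[(b)] For $k\geq0$, the space $H^{k+2}$ is an algebra, and it embeds continuously in $C^k(\overline M)$ and compactly in~$H^k$~\cite[Chapters 4 and 6]{AF}.
\item[(c)] Solutions of the Helmholtz equation $(\De+\ka^2)u=0$ in an open set are real analytic. If a sequence of them converges in~$L^2$, it converges in~$C^r$ on compact subsets~\cite[Section 4.4]{Hor}.
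\end{itemize}

\subsection*{Step 1: Stability of transverse zeros}

A smooth complex function $u$ {\em vanishes transversally}\/ on a braid if, at each point of the braid, $u=0$ and the vectors $\nabla\Real u$ and $\nabla\Imag u$ are independent. We need a quantitative case of Thom's isotopy theorem~\cite[Theorem 20.2]{AR}, which is easy to prove directly.

\begin{lemma}\label{L.stab}
Let $u\in C^\infty(\BOm,\CC)$ vanish transversally on a braid~$\Gamma$, and let $V$ be a neighborhood of~$\Gamma$ in~$\BOm$. Then $u$ has no other zeros near~$\Gamma$. For every $v$ close enough to~$u$ in $C^r(V)$, there is a $C^r$ diffeomorphism $\Phi$ of~$\BOm$ such that
\[
v\circ\Phi=u\quad\text{near }\Gamma\,,\qquad \|\Phi-\id\|_{C^r(\Om)}\leq C\|v-u\|_{C^r(V)}\,,
\]
with $C$ independent of~$v$. If $v$ is smooth, so is~$\Phi$, and $v$ vanishes transversally on the braid~$\Phi(\Gamma)$.
\end{lemma}

\begin{proof}
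Near each strand, take a smooth function $s$ that maps the strand diffeomorphically onto $[-\ell,\ell]$ and equals~$x_3$ near its endpoints. The map $(s,u)$ is injective on the strand and has invertible differential there. Hence $(s,z):=(s,u)$ are coordinates on a neighborhood of the strand in~$\BOm$, with range $[-\ell,\ell]\times\overline{D_a}\subset\RR\times\CC$. For small~$a$ these tubes are disjoint and lie in~$V$. In each of them, $u$ vanishes only on the strand.

Fix $\chi\in C^\infty_c(D_a)$ equal to~$1$ on~$D_{a/2}$. Let $\Theta$ be the identity outside the tubes, and inside them set
\[
\Theta(s,z):=\big(s,\;z+\chi(z)\,(v-u)(s,z)\big)\,.
\]
If $v-u$ is small in~$C^1$, then for each~$s$ the second component is the identity plus a contraction of~$\CC$ supported in~$D_a$. Therefore $\Theta$ is a diffeomorphism of~$\BOm$. It satisfies $u\circ\Theta=v$ where $|z|<a/2$, and $\|\Theta-\id\|_{C^r}\leq C\|v-u\|_{C^r(V)}$. By the chain rule, $\Phi:=\Theta^{-1}$ obeys a bound of the same form. In particular $\Phi(\Gamma)$ lies in $\{|z|<a/2\}$, so $v\circ\Phi=u$ near~$\Gamma$. The last assertion follows from the formula for~$\Theta$, which preserves the caps.
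\end{proof}

Let us say that a smooth function {\em realizes}~$L$ if it vanishes transversally on a braid $\Phi(L)$, where $\Phi$ is a smooth diffeomorphism of~$\BOm$ with $\|\Phi-\id\|_{C^r(\Om)}<\ep$. Applying Lemma~\ref{L.stab} to $\Gamma=\Phi(L)$ and composing the diffeomorphisms, we see that this is an open condition: {\em it persists under smooth perturbations that are $C^r$-small on a given neighborhood of~$\Phi(L)$.}

\subsection*{Step 2: The Helmholtz equation with absorption}

Choose a smooth convex function $\theta:\RR\to[0,\infty)$ that vanishes exactly on $[-\ell,\ell]$, and set
\[
M:=\{x\in\RR^3: x_1^2+x_2^2+\theta(x_3)<\rho^2\}\,.
\]
This is a smooth bounded convex domain which contains $\Om$ and~$L$, and $\pdl\subset\pd M$. Take an open ball $B$ with $\overline B\subset M\setminus\BOm$, and a smooth function $\be$ that is positive on~$B$ and zero elsewhere. The operator
\[
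\La:=\De+\ka^2+i\be
\]
coincides with the Helmholtz operator outside~$B$.

\begin{lemma}\label{L.R}
For every $k\geq0$, the map $\La:H^{k+2}_N\to H^k$ has a bounded inverse~$R$. Furthermore,
\begin{equation}\label{E.sym}
\int_M h\,Rg\,dx=\int_M g\,Rh\,dx\qquad\text{for all } g,h\in L^2(M)\,.
\end{equation}
\end{lemma}

\begin{proof}
By (a) and~(b), $\La$ is a compact perturbation of an isomorphism, so it is enough to show that it is injective. If $u\in H^2_N$ and $\La u=0$, then
\[
0=\Imag\int_M\bar u\,\La u\,dx=\int_M\be|u|^2\,dx\,.
\]
Thus $u$ vanishes on~$B$ and solves the Helmholtz equation in~$M$, so $u=0$ by analyticity. Equation~\eqref{E.sym} is Green's identity for $Rg$ and~$Rh$.
\end{proof}

If $q\in C^\infty_c(B)$, then $Rq$ is smooth on~$\overline M$ and solves the Helmholtz equation in~$\Om$, with the Neumann condition on~$\pdl$. These solutions suffice for our purposes, as we prove in Section~\ref{S.psi}:

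\begin{proposition}\label{P.psi}
There is $q\in C_c^\infty(B)$ such that $\psi:=Rq$ realizes~$L$.
\end{proposition}

\subsection*{Step 3: The magnetic potential generated by a current}

For a real vector field $v$ on~$M$, define
\[
Pv(x):=\int_0^1\tau\,v(\tau x)\times x\,d\tau\,,\qquad Tv:=\curl W\,,
\]
where $W$ solves, component by component, the Dirichlet problem
\[
-\De W=Pv\quad\text{in }M\,,\qquad W=0\quad\text{on }\pd M\,.
\]

\begin{lemma}\label{L.T}
The operator $T:H^k\to H^{k+1}$ is bounded for every $k\geq0$. If $v$ is smooth on~$\overline M$, then $\Div Tv=0$ in~$M$ and $N\cdot Tv=0$ on~$\pd M$. If in addition $\Div v=0$ in~$\Om$, then $\curl\curl Tv=v$ in~$\Om$.
\end{lemma}

\begin{proof}
For $0<\tau\leq1$ we have $\tau M\subset M$, so $\|v(\tau\,\cdot)\|_{H^k}\leq\tau^{-3/2}\|v\|_{H^k}$. As $\tau^{-1/2}$ is integrable, $P$ is bounded on~$H^k$, and the bound for~$T$ follows from~(a). The field $Tv$ is divergence-free because it is a curl. It is tangent to~$\pd M$ because $N\cdot\curl W$ involves only tangential derivatives of~$W$. Finally,
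\[
\curl\curl Tv=-\De\curl W=\curl Pv=\int_0^1\Big[\frac{d}{d\tau}\big(\tau^2v(\tau x)\big)-\tau^2(\Div v)(\tau x)\,x\Big]\,d\tau\,.
\]
If $x\in\Om$, then $\tau x\in\Om$. Hence the last integral equals $v(x)$ when $\Div v=0$ in~$\Om$.
\end{proof}

\subsection*{Step 4: Solving the nonlinear system}

When $\Div A=0$, the first equation in~\eqref{E.GL} reads
\begin{equation}\label{E.Q}
(\De+\ka^2)\Psi=Q(A,\Psi):=2i\ka\,A\cdot\nabla\Psi+\ka^2(|A|^2+|\Psi|^2)\Psi\,.
\end{equation}
With $\psi=Rq$ as in Proposition~\ref{P.psi} and $t>0$ small, we therefore consider the system
\begin{equation}\label{E.sys}
A-TJ(A,\Psi)=0\,,\qquad \Psi-RQ(A,\Psi)=t\psi
\end{equation}
in the real Banach space $X:=H^{r+2}(M,\RR^3)\times H^{r+2}(M,\CC)$.

Both $J$ and $Q$ are sums of quadratic and cubic terms in $A$, $\Psi$, $\bar\Psi$ and their first derivatives. Since $H^{r+1}$ is an algebra, they are smooth maps $X\to H^{r+1}$ that vanish to second order at the origin. By Lemmas~\ref{L.R} and~\ref{L.T}, the left-hand side of~\eqref{E.sys} is then a smooth map $X\to X$ that fixes the origin, where its derivative is the identity. The inverse function theorem yields, for all small~$t$, a solution with
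\begin{equation}\label{E.small}
\|(A,\Psi)-(0,t\psi)\|_X\leq Ct^2\,.
\end{equation}
This solution is smooth on~$\overline M$. Indeed, if $A,\Psi\in H^k$ with $k\geq3$, then $Q\in H^{k-1}$, so $\Psi\in H^{k+1}$; in turn $J\in H^k$, so $A\in H^{k+1}$.

Let us check that $(A,\Psi)$ solves the Ginzburg--Landau equations in~$\Om$. As $A=TJ$ and $\Psi=R(tq+Q)$, the conditions~\eqref{E.extra} hold, and with them~\eqref{E.BC} on~$\pdl$. Since $\be$ and~$q$ vanish in~$\Om$, Equation~\eqref{E.Q} holds there, and hence so does the first equation in~\eqref{E.GL}. It follows that the current is conserved in~$\Om$:
\[
\Div J=\ka\Imag\big(|\nabla_A\Psi|^2+\bar\Psi\,\nabla_A^2\Psi\big)=\ka\Imag\big((|\Psi|^2-1)|\Psi|^2\big)=0\,.
\]
Lemma~\ref{L.T} now gives $\curl\curl A=J$ in~$\Om$, which is the second equation.

\subsection*{Step 5: End of the proof}

By~\eqref{E.small} and~(b), $\Psi/t\to\psi$ in $C^r(\overline M)$ as $t\to0$. Since $\psi$ realizes~$L$ and this is an open condition, $\Psi/t$ realizes~$L$ for small~$t$, and therefore so does~$\Psi$. Fix such a~$t$ and the corresponding diffeomorphism~$\Phi$. Item~(i) of Theorem~\ref{T:main} was checked in Step~4. Items (ii) and~(iii) follow from Lemma~\ref{L.stab} with $u=\Psi$ and $\Gamma=\Phi(L)$. \qed

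\begin{remark}
One can also include a weak applied field, as in~\cite{EP24}. The vector field $A_0:=(-x_2,x_1,0)$ is tangent to~$\pdl$ and satisfies $\Div A_0=0$ and $\curl\curl A_0=0$. Putting $tA_0$ on the right-hand side of the first equation in~\eqref{E.sys}, the same proof gives solutions with $\curl A=(0,0,2t)+O(t^2)$.
\end{remark}

\section{Proof of Proposition~\ref{P.psi}}\label{S.psi}

We first realize $L$ by a function $RF$ whose source $F$ vanishes to high order on~$L$. Then we remove the part of the source that lies near~$L$, and finally we trade the rest for a source in~$B$. Throughout, $d(x):=\dist(x,L)$.

Prolong the strands slightly beyond the caps. An arc has trivial normal bundle, so tubular coordinates provide a smooth complex function~$f$ that vanishes transversally on~$L$, defined on an open set $U$ with $L\subset U\subset M\setminus\overline B$. Let $y$ be the imaginary part of this initial function. Then $y=0$ on~$L$ and, after shrinking~$U$, $\nabla y\neq0$ in~$U$.

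Suppose that $(\De+\ka^2)f=y^jb$ with $b$ smooth, as is trivially the case for $j=0$. By the Leibniz rule,
\[
(\De+\ka^2)\bigg(f-\frac{y^{j+2}\,b}{(j+1)(j+2)|\nabla y|^2}\bigg)=y^{j+1}\,\tilde b
\]
with $\tilde b$ smooth, and the correction changes neither $f$ nor $\nabla f$ on~$L$. After $r+2$ corrections, we may thus assume that $(\De+\ka^2)f$ is a smooth multiple of~$y^{r+2}$. Multiplying by a cutoff equal to~$1$ near~$L$, we obtain $f\in C^\infty_c(U)$ which vanishes transversally on~$L$ and for which $F:=\La f$ satisfies
\begin{equation}\label{E.flat}
f=RF\,,\qquad |\pd^\al F|\leq C\,d^{\,r+2-|\al|}\quad\text{for }|\al|\leq r\,.
\end{equation}

Next, for small $\eta>0$ let $K:=\{d\leq\eta\}$. Mollifying the indicator function of $\{d\leq2\eta\}$ at scale~$\eta$, we get a smooth function $\chi_\eta$ that equals~$1$ on~$K$, is supported in $\{d\leq3\eta\}$, and obeys $|\pd^\al\chi_\eta|\leq C_\al\eta^{-|\al|}$. Set
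\[
g:=(1-\chi_\eta)F\,,\qquad \vp:=Rg\,.
\]
By (b), Lemma~\ref{L.R} and~\eqref{E.flat},
\[
\|\vp-f\|_{C^r(\overline M)}\leq C\|R(\chi_\eta F)\|_{H^{r+2}}\leq C\|\chi_\eta F\|_{H^r}\leq C\eta^2\,,
\]
with constants independent of~$\eta$. Lemma~\ref{L.stab}, applied to $u=f$, shows that $\vp$ vanishes transversally on a braid $\Phi_0(L)$, where $\Phi_0$ is smooth and $\|\Phi_0-\id\|_{C^r(\Om)}\leq C\eta^2$. We now fix $\eta$ so small that this bound is less than both $\ep$ and~$\eta/2$, and that $K$ consists of disjoint thin tubes with rounded ends, contained in~$U$. Then $\vp$ realizes~$L$, the braid $\Phi_0(L)$ lies in $\{d<\eta/2\}$, and $M\setminus K$ is connected and contains~$B$.

It remains to move the source to~$B$. The point is that $g$ vanishes on~$K$.

\begin{lemma}\label{L.Runge}
There are $q_n\in C^\infty_c(B)$ such that $Rq_n\to\vp$ in $L^2(K)$.
\end{lemma}

\begin{proof}
Let $h\in L^2(K)$, extended by zero, satisfy $\int_M h\,Rq\,dx=0$ for all $q\in C_c^\infty(B)$. By the Hahn--Banach theorem, it suffices to show that $\int_M h\vp\,dx=0$. The symmetry~\eqref{E.sym} implies that $w:=Rh$ vanishes on~$B$. Hence $\be w=0$, and $w$ solves the Helmholtz equation in the connected set $M\setminus K$. By analyticity, $w=0$ in $M\setminus K$. Since $g=0$ on~$K$, using~\eqref{E.sym} again we get
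\[
\int_M h\vp\,dx=\int_M h\,Rg\,dx=\int_M g\,w\,dx=0\,.\qedhere
\]
\end{proof}

As $\be$, $g$ and $q_n$ vanish on~$K$, both $\vp$ and $Rq_n$ solve the Helmholtz equation in its interior. By~(c), $Rq_n\to\vp$ in~$C^r$ on $\{d\leq\eta/2\}$, which is a neighborhood of~$\Phi_0(L)$. The openness established in Step~1 shows that $Rq_n$ realizes~$L$ for large~$n$, and Proposition~\ref{P.psi} follows. \qed

\end{document}
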